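\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[letterpaper,textwidth=6.05in,textheight=8.8in,centering]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[Purity of degree-two Chow varieties]{A short proof of purity for degree-two Chow varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen, Hu and Ma proved that the Chow variety $C_{p,2}(\mathbb{P}^{n})$ of
effective $p$-cycles of degree two has no odd rational cohomology and that its
even cohomology is pure Tate. We give a short proof. We sort the cycles by the
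dimension of their linear span into three strata, and observe that the
compactly supported cohomology of each stratum embeds in that of a variety paved
by affine spaces. All connecting homomorphisms between the strata then vanish by
parity. The proof works over $\mathbb{Z}[1/2]$. The Poincar\'e polynomial and
the description of the cohomology ring as a fiber product follow.
\end{abstract}
\maketitle

\section{Introduction}
Write $C_{p,d}(\mathbb{P}^{n})$ for the Chow variety whose points are the
effective $p$-cycles of degree $d$ in complex projective $n$-space. It is
usually singular and reducible, and it can have odd rational cohomology, as
$C_{1,d}(\mathbb{P}^{3})$ does for all $d\geq13$ \cite[Thm.~1.2]{CH}.
In degree two the situation is better. The main theorem of Chen, Hu and Ma
\cite[Thm.~2.1]{CHM} says that the rational cohomology of
$X=C_{p,2}(\mathbb{P}^{n})$ is even and pure Tate.

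Their proof, the only earlier one known to us, starts from Hu's division of $X$
into sums of two $p$-planes and irreducible quadrics \cite[\S2]{Hu10}.
The locus of irreducible quadrics has odd cohomology, already for plane conics,
so the connecting homomorphisms have to be controlled. In \cite{CHM} this is
done by presenting the cohomology ring of a space of pairs of flags, finding
the kernel of restriction to the diagonal, and proving an identity for
anti-invariant Chern classes
\cite[Lem.~3.2, 4.1 and~4.2, Prop.~4.3]{CHM}.

The contribution of this note is a different division of $X$, for which these
calculations are unnecessary. We sort cycles by the dimension of their linear
span, whether or not they are irreducible.
\begin{enumerate}
\item Span of dimension $p$. These are the double planes, and they form a
Grassmannian.
\item Span of dimension $p+1$. These form the complement of a Veronese
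subbundle in a projective bundle over a Grassmannian.
\item Span of dimension at least $p+2$. These are unordered pairs of planes,
and the corresponding variety of ordered pairs is paved by affine spaces.
\end{enumerate}
Thus two planes meeting in codimension one are counted among the quadrics.
After this change, no stratum has odd compactly supported cohomology once $2$
is inverted, and the theorem follows from the long exact sequence of a closed
subset.

We recover the whole of \cite[Thm.~2.1]{CHM}, together with its refinement over
$\mathbb{Z}[1/2]$, the Poincar\'e polynomial and the ring structure
\cite[Cor.~4.5, Thm.~2.2 and Cor.~4.4]{CHM}. The surjectivity statement on
which the earlier proof rests is now a consequence of the theorem.
The results of \cite{CHM} on stable series and homotopy kernels are deduced
there from these finite stage statements. Those deductions are unchanged and
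are not repeated here.

The ingredients are not new. The spaces $Y$, $R$ and $B$ below come from
\cite[\S2]{Hu10}. Surjectivity of restriction to the Veronese subbundle is one
step in the proof of \cite[Prop.~4.3]{CHM}. The polynomial \eqref{eq:finite}
is Hu's virtual formula \cite[Ex.~4.2]{Hu21}, in the form given in \cite{CHM}.
Parity arguments and the cell decomposition of pairs of subspaces by relative
position are classical. All steps specific to $X$ are proved below, and no
result of \cite{CHM} is assumed.

The statements are in Section~\ref{sec:main} and the notation and standard
tools in Section~\ref{sec:geometry}. Purity is proved in
Section~\ref{sec:purity}. Section~\ref{sec:series} derives the ring and the
Poincar\'e polynomial, and Section~\ref{sec:examples} contains examples.

\subsection*{Declaration concerning AI assistance}
The argument and the text of this note were produced by Claude, an AI model.

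\section{Main results}\label{sec:main}
A variety is a reduced quasi-projective scheme over $\mathbb{C}$, possibly
reducible or empty, with its analytic topology. We put
$X_{p,n}=C_{p,2}(\mathbb{P}^{n})$ and $\Lambda=\mathbb{Z}[1/2]$. The rational
Betti numbers of $Z$ are $b_m(Z)$, and $P_Z(t)=\sum_m b_m(Z)t^m$.

\begin{theorem}\label{thm:purity}
Let $0\leq p\leq n$. For every $s\geq0$ one has
$H^{2s+1}(X_{p,n};\mathbb{Q})=0$ and an isomorphism of mixed Hodge structures
\begin{equation*}
 H^{2s}(X_{p,n};\mathbb{Q})\cong\mathbb{Q}(-s)^{\oplus b_{2s}(X_{p,n})}.
\end{equation*}
If $K$ is a commutative ring in which $2$ is invertible, then
$H^m(X_{p,n};K)$ and $H_m(X_{p,n};K)$ are free of rank $b_m(X_{p,n})$ for all
$m$. In particular, all torsion in integral homology and cohomology is
$2$-primary.
\end{theorem}

Set $k=p+1$, $N=n+1$, $m_k=\binom{k+2}{2}-1$, and
\begin{equation*}
 \Pi_r(q)=1+q+\cdots+q^r,\qquad
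 G_{r,N}(q)=\prod_{j=1}^{r}\frac{1-q^{N-r+j}}{1-q^j}.
\end{equation*}
With $q=t^2$, these are the Poincar\'e polynomials of $\mathbb{P}^r$ and of the
Grassmannian $\operatorname{Gr}(r,\mathbb{C}^N)$.

\begin{theorem}\label{thm:finite}
Put $F_{n,n}=1$ and, for $0\leq p<n$,
\begin{equation}\label{eq:finite}
 F_{p,n}(q)=\frac{G_{k,N}(q)^2+G_{k,N}(q^2)}{2}
 +G_{k+1,N}(q)\left[\Pi_{m_k}(q)-\frac{\Pi_k(q)^2+\Pi_k(q^2)}{2}\right].
\end{equation}
The Hodge--Deligne polynomial of $X_{p,n}$ is $E(X_{p,n};u,v)=F_{p,n}(uv)$.
Both $P_{X_{p,n}}(t)$ and the virtual Poincar\'e polynomial $E(X_{p,n};t,t)$
equal $F_{p,n}(t^2)$.
\end{theorem}

Since $X_{n,n}$ is a point, we assume from now on that $0\leq p<n$, and we
write $X=X_{p,n}$.

\section{Geometry and cohomological preliminaries}\label{sec:geometry}
\subsection{Cycles of degree two}
Let $V=\mathbb{C}^{N}$, $G=\operatorname{Gr}(k,V)$ and
$T=\operatorname{Gr}(k+1,V)$. With $S$ the tautological subbundle on $T$,
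consider the bundles of lines
\begin{equation*}
 Y=\mathbb{P}(\operatorname{Sym}^{2}S^\vee),\qquad D=\mathbb{P}(S^\vee).
\end{equation*}
A point of $Y$ is a pair $(W,[\phi])$, where $W\in T$ and $\phi$ is a nonzero
quadratic form on $W$. We regard $D$ as a closed subvariety of $Y$ through the
Veronese embedding $(W,[\ell])\mapsto(W,[\ell^2])$, so that
$\mathcal{O}_Y(1)|_D=\mathcal{O}_D(2)$.

Write $[E]$ for the $p$-plane $\mathbb{P}(E)$, where $E\in G$. The families of
sums of planes and of quadrics define morphisms of projective varieties
\begin{equation*}
 a:G\times G\longrightarrow X,\quad (E,E')\longmapsto[E]+[E'],\qquad
 g:Y\longrightarrow X,\quad (W,[\phi])\longmapsto\operatorname{div}(\phi).
\end{equation*}
Their images cover $X$. Indeed, the degree of an irreducible projective variety
exceeds its codimension in its linear span \cite[Cor.~18.12]{Harris}, so an
irreducible $p$-fold of degree two is a quadric in some $\mathbb{P}^{p+1}$.

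\subsection{Even varieties}
We use three standard facts. Here $K$ is a commutative coefficient ring.

First, a closed subvariety $A\subset Z$ gives an exact sequence
\begin{equation}\label{eq:les}
 \cdots\longrightarrow H_c^m(Z\setminus A;K)\longrightarrow H_c^m(Z;K)
 \longrightarrow H_c^m(A;K)\longrightarrow H_c^{m+1}(Z\setminus A;K)
 \longrightarrow\cdots.
\end{equation}
For $K=\mathbb{Q}$, its maps and all proper pullbacks are morphisms of mixed
Hodge structures. Such morphisms are strict, so the class of direct sums of
copies of $\mathbb{Q}(-s)$ is closed under subobjects and extensions
\cite[\S3.1 and \S5.5]{PS}.

Second, let $\varphi:Z'\to Z$ be a proper surjective morphism whose fibers are
the orbits of an involution of $Z'$, possibly the identity. If $2$ is
invertible in $K$, then
\begin{equation}\label{eq:quotient}
 \varphi^*:H_c^*(Z;K)\xrightarrow{\ \cong\ }H_c^*(Z';K)^{\mathfrak{S}_2}.
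\end{equation}
This holds because $H_c^*(Z';K)=H_c^*(Z;\varphi_*K)$ and the constant sheaf $K$
is the invariant summand of $\varphi_*K$.

Third, if $\mathcal{E}$ is a vector bundle of rank $e$ on $Z$, then
$H^*(\mathbb{P}(\mathcal{E});K)$ is a free $H^*(Z;K)$-module on
$1,\zeta,\ldots,\zeta^{e-1}$, where $\zeta=c_1(\mathcal{O}(1))$. This is the
projective bundle formula \cite[App.~B.4]{Fulton}.

Call a variety $Z$ \emph{even} if, for every $s$, the module
$H_c^{2s+1}(Z;\Lambda)$ is zero, $H_c^{2s}(Z;\Lambda)$ is finite free, and
$H_c^{2s}(Z;\mathbb{Q})$ is a direct sum of copies of $\mathbb{Q}(-s)$.

\begin{lemma}\label{lem:even}
Let $A\subset Z$ be a closed subvariety.
\begin{enumerate}
\item[(a)] If $A$ and $Z\setminus A$ are even, so is $Z$.
\item[(b)] If $Z$ is even and $H_c^*(Z;\Lambda)\to H_c^*(A;\Lambda)$ is
surjective, then $Z\setminus A$ is even.
\item[(c)] If $\varphi:Z'\to Z$ is as in \eqref{eq:quotient} and $Z'$ is even,
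so is $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the sequence \eqref{eq:les} breaks into short exact sequences by
parity, and the defining conditions pass to extensions. In (b) and (c),
\eqref{eq:les} and \eqref{eq:quotient} embed the groups in question in those of
an even variety. The conditions pass to subobjects, since $\Lambda$ is a
principal ideal domain.
\end{proof}

Affine spaces are even. By (a), so is any variety that is \emph{paved}, meaning
that it has a finite filtration by closed subvarieties whose successive
differences are affine spaces. The Schubert cells, taken in order of increasing
dimension, pave $G$ and $T$ \cite[\S9.4]{Fulton}. They also pave $Y$ once each
cell of $T$ is multiplied by the cells of $\mathbb{P}^{m_k}$, because an echelon
basis trivializes $S$ over a Schubert cell. Hence $G$ and $Y$ are even.

\section{The span filtration and purity}\label{sec:purity}
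Consider the closed subvarieties
\begin{equation*}
 \Delta=\{2[E]:E\in G\}\ \subset\ Q=g(Y)\ \subset\ X.
\end{equation*}
They consist of the cycles whose span has dimension $p$ and at most $p+1$,
respectively.

\begin{lemma}\label{lem:quadrics}
The variety $Q\setminus\Delta$ is even.
\end{lemma}
\begin{proof}
A quadric in $\mathbb{P}(W)$ that is not a double plane spans $\mathbb{P}(W)$
and determines its equation up to a scalar. Since $g^{-1}(\Delta)=D$, the map
$g$ restricts to a proper bijection $Y\setminus D\to Q\setminus\Delta$.

As an algebra, $H^*(D;\Lambda)$ is generated by $H^*(T;\Lambda)$ and
$\xi=c_1(\mathcal{O}_D(1))$. The classes from $T$ extend to $Y$, and $\xi$ is
the restriction of $\frac12c_1(\mathcal{O}_Y(1))$. Therefore
$H^*(Y;\Lambda)\to H^*(D;\Lambda)$ is surjective. By Lemma~\ref{lem:even}(b),
$Y\setminus D$ is even, and by (c) so is $Q\setminus\Delta$.
\end{proof}

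\begin{lemma}\label{lem:pairs}
The variety $X\setminus Q$ is even.
\end{lemma}
\begin{proof}
Every cycle outside $Q$ is a sum $[E]+[E']$, and such a sum lies outside $Q$
exactly when $\dim(E+E')\geq k+2$. So $a$ restricts to a proper surjection from
\begin{equation*}
 \Omega=\{(E,E')\in G\times G:\dim(E\cap E')\leq k-2\}
\end{equation*}
onto $X\setminus Q$, whose fibers are the orbits of
$(E,E')\mapsto(E',E)$. By Lemma~\ref{lem:even}(c), it suffices to pave $\Omega$.

Let $E_0$ be the $k$-dimensional member of the standard flag in $V$. The
dimension of $E_0\cap E'$ is constant as $E'$ runs through a Schubert cell.
Hence $\Omega_0=\{E':\dim(E_0\cap E')\leq k-2\}$ is a union of Schubert cells,
and these pave it.

Now let $C\subset G$ be any Schubert cell. Complete the reduced echelon basis
of $E\in C$ by the standard basis vectors in the nonpivot positions. This
defines a morphism $\gamma:C\to\operatorname{GL}(V)$ with $\gamma(E)E_0=E$, and
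therefore an isomorphism
\begin{equation*}
 C\times\Omega_0\xrightarrow{\ \cong\ }\Omega\cap(C\times G),\qquad
 (E,E')\longmapsto(E,\gamma(E)E').
\end{equation*}
Thus $\Omega\cap(C\times G)$ is paved. Taking the cells $C$ in order of
increasing dimension, we obtain a paving of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:purity}]
The map $E\mapsto2[E]$ is a proper bijection $G\to\Delta$, so $\Delta$ is even.
By Lemmas~\ref{lem:quadrics} and~\ref{lem:pairs} and two applications of
Lemma~\ref{lem:even}(a), first $Q$ and then $X$ is even. As $X$ is compact,
this is the theorem for cohomology over $\mathbb{Q}$ and $\Lambda$.
Finally, $X$ is a finite CW complex with free cohomology over the principal
ideal domain $\Lambda$. The statements for homology and for other coefficients
follow from the universal coefficient theorem.
\end{proof}

\section{The cohomology ring and the Poincar\'e polynomial}\label{sec:series}
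Let $R=a(G\times G)$ and $B=g^{-1}(R)$. The points of $B$ are the pairs
$(W,[\ell\ell'])$ with $\ell,\ell'$ linear. The maps $G\times G\to R$ and
$D\times_TD\to B$ are as in \eqref{eq:quotient}, for the involutions exchanging
the factors. So, when $2$ is invertible in $K$,
\begin{equation}\label{eq:invariants}
 H^*(R;K)=H^*(G\times G;K)^{\mathfrak{S}_2},\qquad
 H^*(B;K)=H^*(D\times_TD;K)^{\mathfrak{S}_2}.
\end{equation}
Both rings vanish in odd degrees.

\begin{proposition}\label{prop:ring}
If $2$ is invertible in $K$, the sequence
\begin{equation}\label{eq:short}
 0\longrightarrow H^*(X;K)\longrightarrow H^*(Y;K)\oplus H^*(R;K)
 \longrightarrow H^*(B;K)\longrightarrow0,
\end{equation}
formed from the pullbacks and their difference, is exact. Thus $H^*(X;K)$ is
the fiber product of the rings $H^*(Y;K)$ and $H^*(R;K)$ over $H^*(B;K)$.
\end{proposition}
\begin{proof}
The proper bijection $g:Y\setminus B\to X\setminus R$ is a homeomorphism.
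Comparing \eqref{eq:les} for $(X,R)$ and for $(Y,B)$ therefore gives a
Mayer--Vietoris sequence, with connecting maps $H^m(B;K)\to H^{m+1}(X;K)$.
For odd $m$ the source is zero, and for even $m$ the target is zero by
Theorem~\ref{thm:purity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $q=t^2$. If an involution permutes a homogeneous basis of a rational vector
space, the Hilbert series of the invariants is the average of the series
counting all basis vectors and the series counting the fixed ones.
Apply this to \eqref{eq:invariants}. For $R$, use the products of two Schubert
classes of $G$. For $B$, use the classes $\sigma x^iy^j$ with $0\leq i,j\leq k$,
where $\sigma$ is a Schubert class of $T$ and $x,y$ are the two pullbacks of
$\xi$. We obtain
\begin{equation*}
 P_R=\frac{G_{k,N}(q)^2+G_{k,N}(q^2)}{2},\qquad
 P_B=G_{k+1,N}(q)\,\frac{\Pi_k(q)^2+\Pi_k(q^2)}{2}.
\end{equation*}
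Also $P_Y=G_{k+1,N}(q)\Pi_{m_k}(q)$. By \eqref{eq:short},
$P_X=P_R+P_Y-P_B=F_{p,n}(q)$. Theorem~\ref{thm:purity} gives
$E(X;u,v)=\sum_sb_{2s}(X)(uv)^s$, and the remaining assertions follow.
\end{proof}

\begin{remark}
The maps to $H^*(B;K)$ in \eqref{eq:short} are explicit. The one from $Y$ is
linear over $H^*(T;K)$ and sends $c_1(\mathcal{O}_Y(1))$ to $x+y$. The one from
$R$ is induced by sending the total Chern classes of the two tautological
bundles on $G\times G$ to $c(S)/(1+x)$ and $c(S)/(1+y)$. Together with
\eqref{eq:invariants} and the projective bundle formula, this is the
presentation in \cite[Cor.~4.4]{CHM}.
\end{remark}

\section{Examples}\label{sec:examples}
By Section~\ref{sec:purity}, $P_X$ is the sum of the compactly supported
Poincar\'e polynomials of the three strata. With $q=t^2$, the first is
$G_{k,N}(q)$ and the second is
$P_Y-P_D=G_{k+1,N}(q)(q^{k+1}+\cdots+q^{m_k})$.

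\begin{example}
For curves of degree two in $\mathbb{P}^3$, the three contributions are as
follows, the last being obtained from \eqref{eq:finite} by subtraction:
\begin{equation*}
\begin{array}{l|l}
 \text{double lines}&1+q+2q^2+q^3+q^4\\
 \text{reduced plane conics}&q^3+2q^4+3q^5+3q^6+2q^7+q^8\\
 \text{pairs of skew lines}&q^4+q^6+q^8
\end{array}
\end{equation*}
Their sum is the polynomial recorded in \cite[Ex.~7.1]{CHM}.
\end{example}

\begin{example}
Suppose that $p\geq3$ and $n-p\geq4$. The second stratum contributes nothing
below degree ten. The smallest Schubert cell in $\Omega_0$ is unique and
corresponds to the partition $(2,2)$, so the smallest cell of $\Omega$ is
unique and has complex dimension four. Hence $b_m(X)=b_m(G)$ for $m<8$, and
$b_8(X)\leq b_8(G)+1$. Equality holds, since $b_8(G)=5$ and \eqref{eq:finite}
gives $b_8(X)=6$. The extra class in degree eight, which produces the first
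rational homotopy kernel in \cite[Thm.~2.4]{CHM}, thus comes from pairs of
planes meeting in codimension two.
\end{example}

\begin{example}
It is necessary to invert $2$. Take $(p,n)=(0,2)$, so that $Q=X$ and
$G\cong T\cong\mathbb{P}^2$. Let $\tau$ generate $H^2(T;\mathbb{Z})$ and let
$h=c_1(\mathcal{O}_Y(1))$. The basis $\tau^2h,\tau h^2$ of $H^6(Y;\mathbb{Z})$
restricts to $2\tau^2\xi,4\tau\xi^2$ in
$H^6(D;\mathbb{Z})=\mathbb{Z}\tau^2\xi$. Two applications of \eqref{eq:les} give
$H^7(X;\mathbb{Z})\cong H_c^7(Y\setminus D;\mathbb{Z})\cong\mathbb{Z}/2$.
This is the known torsion in the symmetric square of $\mathbb{P}^2$ \cite{BR}.
\end{example}

\begin{thebibliography}{CHM}
\bibitem[BR]{BR}
Y.~Boote and N.~Ray, \emph{On the symmetric squares of complex and quaternionic
projective space}, Glasg. Math. J. \textbf{60} (2018).

\bibitem[CH]{CH}
Y.~Chen and W.~Hu, \emph{Chow groups and odd homology of Chow varieties of space
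curves}, preprint (2026), arXiv:2611.35779.

\bibitem[CHM]{CHM}
Y.~Chen, W.~Hu and D.~Ma, \emph{Poincar\'e series of degree-two Chow varieties},
preprint (2026), arXiv:2610.39498.

\bibitem[Fu]{Fulton}
W.~Fulton, \emph{Young Tableaux}, London Math. Soc. Student Texts, vol.~35,
Cambridge University Press, 1997.

\bibitem[Ha]{Harris}
J.~Harris, \emph{Algebraic Geometry: A First Course}, Grad. Texts in Math.,
vol.~133, Springer, 1992.

\bibitem[Hu10]{Hu10}
W.~Hu, \emph{Algebraic cycles of a fixed degree}, Proc. Amer. Math. Soc.
\textbf{138} (2010); arXiv:0810.2840.

\bibitem[Hu21]{Hu21}
W.~Hu, \emph{The multiplicative group action on singular varieties and Chow
varieties}, J. Pure Appl. Algebra \textbf{225} (2021); arXiv:1911.04707.

\bibitem[PS]{PS}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge Structures}, Ergeb. Math.
Grenzgeb. (3), vol.~52, Springer, 2008.
\end{thebibliography}
\end{document}
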